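\documentclass[11pt,letterpaper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title{An improved algorithm for online variable-sized bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online variable-sized bin packing, where bins of several sizes are available and the cost of a packing is the total size of its bins. For an arbitrary set of bin sizes, the best known asymptotic competitive ratio has been about $1.69103$ since Csirik's algorithm of 1989. For two bin sizes it is $1.63597$. We carry over to this problem the containers and the threshold-based weight functions that Balogh et al.\ developed for classic bin packing. The fixed proportions of container types are replaced by budgets, so that the proportions react to the state of the packing. We also show that all items which are too expensive to be packed on their own are served by a single bin size. The result is a deterministic algorithm BH (Budgeted Harmonic) whose asymptotic competitive ratio is $11/7<1.57143$ for every set of bin sizes. The proof does not use a computer.
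\end{abstract}

\section{Introduction}

In variable-sized bin packing \cite{FL86}, a finite set $\cB\subset(0,1]$ of bin sizes with $1\in\cB$ is fixed, and there is an unlimited supply of bins of each size. Items with sizes in $(0,1]$ must be assigned to bins so that no bin receives a total size above its own size. The cost of a packing is the sum of the sizes of its bins. Classic bin packing is the case $\cB=\{1\}$. An online algorithm knows $\cB$ but sees the items one at a time. It assigns each item permanently before it sees the next one, and it chooses the size of a bin when it opens the bin.

Let $ALG(I)$ and $OPT(I)$ be the costs of an algorithm and of an optimal packing for the input $I$. The {\it asymptotic competitive ratio} of the algorithm is
\[
\lim_{N\to\infty}\ \sup_{I:\,OPT(I)\ge N}\frac{ALG(I)}{OPT(I)} .
\]
This is the only measure that we use, and we call it the competitive ratio.

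The offline problem was studied by Friesen and Langston \cite{FL86}, and Murgolo \cite{Mur87} gave an asymptotic approximation scheme. Kinnersley and Langston \cite{KL88} found an online algorithm of competitive ratio $7/4$. Csirik \cite{Csi89} generalized the Harmonic algorithm of Lee and Lee \cite{LL85}. His algorithm, Variable Harmonic, has a competitive ratio of at most about $1.69103$ for every $\cB$. Seiden \cite{Sei01} proved that this approach is optimal among algorithms that keep a bounded number of bins open. Seiden, van Stee and Epstein \cite{SSE03} dropped this restriction and obtained the bound $1.63597$ for every set of two bin sizes. To our knowledge, no bound below Csirik's was known for arbitrary sets.

For the classic problem, in contrast, the bound of Harmonic was improved many times \cite{LL85,RBLL89,Sei02,HvS16}. The algorithm AH (Advanced Harmonic) of Balogh, B\'ek\'esi, D\'osa, Epstein and Levin \cite{AH} has a competitive ratio of at most $1.57829$, and Martin \cite{Mar26} recently tuned its parameters to reach $1.578215$. It was open whether an improvement of this kind is possible for all sets of bin sizes.

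We show that it is. Our algorithm BH (Budgeted Harmonic) satisfies
\[
BH(I)\ \le\ \frac{11}{7}\,OPT(I)+O\bigl(1+\sqrt{OPT(I)}\bigr)
\]
for every $\cB$, and the hidden constant does not depend on $\cB$. This improves the general bound of \cite{Csi89} and the bound of \cite{SSE03} for two sizes. It is also slightly below the bounds just quoted for one size. No algorithm can guarantee a ratio below $1.54278$ for all $\cB$, since this is impossible for $\cB=\{1\}$ \cite{LB21}. Thus the gap for the worst set of bin sizes shrinks from about $0.148$ to less than $0.029$. We do not close this gap. Moreover, there are particular sets for which Variable Harmonic has a ratio below $11/7$ \cite{Csi89,Sei01}, and for these it remains preferable.

To explain the algorithm, we recall how Harmonic is improved in the classic case. Its weak point is an item slightly larger than $\frac12$, which occupies a bin alone. The remedy \cite{LL85,RBLL89} is to pack a fixed fraction of the smaller items sparsely, leaving room for such an item. Later algorithms also combine the sparse groups with other well filled bins \cite{Sei02}, and consult exact item sizes \cite{HvS16,AH}, following Babel et al.\ \cite{BCKK04}. AH organizes all this by means of {\it containers}. Positive containers are matched with negative ones, and tiny items have negative containers too. The analysis locates a threshold that separates the unmatched positive containers from the unmatched negative ones. An item above $\frac12$ has weight $1$ on one side of the threshold and a smaller weight $w$ on the other side. We take both the containers and this form of analysis from \cite{AH}.

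The weights of AH depend on the fact that only certain combinations of items fit into a bin. For example, an item of size about $0.34$ can have a weight above $0.58$, which is more than $1.7$ times its size. Once an optimal solution may choose among arbitrary bin sizes, such weights are dangerous. We use three new ingredients.

First, let $R=11/7$. Most items can be packed at a cost of at most $R$ times their size. With one bin size, the exceptions are the sizes in $(\frac12,\frac1R)$, an elementary fact that is also used in \cite{Mar26}. We observe that for every $\cB$, the exceptional items, which we call critical, all have the same smallest feasible bin size. All matching of containers takes place in bins of this size.

Second, an item of size $x$ that is not critical has a budget of $Rx$. Most classes create negative containers whenever their budget permits, and no weight exceeds the budget. Bins of an optimal solution without a critical item are then harmless, whatever their sizes are. (A quota for bins with reserved space, depending on the input seen so far, is used in a different way in \cite{BBDSS19}.)

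Third, budgets that are saved are spent again. If a pair of items of size about $\frac13$ can join an existing negative container, the pair costs nothing, and more items of its class are packed alone. If the pair comes first, it absorbs smaller items, with a similar effect. A critical item could spoil this by taking the negative container away from the pair. We allow it to do so only if another critical item reserves its free space as compensation. As a result, in every output either the items of size about $\frac13$ or the smaller items have considerably reduced weights. This leaves enough slack for an analysis by hand.

\section{Notation and definitions}\label{sec:not}

Throughout, $R=11/7$, and an item is identified with its size. An item is {\it huge} if it is larger than half of the largest bin size. A huge item $y$ is {\it critical} if the smallest bin size that can hold it exceeds $Ry$.

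\begin{lemma}\label{lem:beta}
There is a size $\beta\in\cB$, with $\beta>11/14$, which is the smallest feasible bin size of every critical item.
\end{lemma}
\begin{proof}
If no size is critical, take $\beta=1$. The smallest feasible bin size of a critical item exceeds $R/2=11/14$. Suppose that two critical items $y,y'$ have smallest feasible bin sizes $\beta<\beta'$. Then $y'>\beta>R/2$, so $\beta'>Ry'>R^2/2>1$, a contradiction.
\end{proof}

From now on, {\it all sizes are divided by $\beta$}. Thus $1$ is a bin size, the largest bin size is $L=1/\beta$, and
\[
1\le L<\tfrac{14}{11}.
\]
Huge items are those larger than $L/2$. A critical item $y$ satisfies $L/2<y<7/11$, and every bin that can hold it has size at least $1$. Its {\it gap} is $1-y$, which lies in $(\frac4{11},1-\frac L2)$.

The items that are not huge are divided as in Table \ref{tab:classes}. Since $L/4<1/3$ and $L/3<3/7$, the rows partition $(0,L/2]$. Some rows may be empty. In particular, medium items exist only if $L<12/11$.

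\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Kind & Sizes $x$ & $j$ & $c$ & $k$ & Negative volume\\ \hline
tiny & $(0,\frac1{11}]$ & -- & $1$ & -- & $3/11$\\
light & $(\frac1{11},\frac3{22}]$ & $\lfloor1/x\rfloor$ & $1$ & $2$ & $3/11$\\
light & $(\frac3{22},\frac15]\cup(\frac3{14},\frac14]$ & $\lfloor1/x\rfloor$ & $1$ & $1$ & $3/11$\\
small & $(\frac L4,\frac13]$ & $3$ & $1$ & $1$ & $1/3$\\
medium & $(\frac L3,\frac4{11}]$ & $2$ & $1$ & $1$ & $4/11$\\
wide & $(\frac15,\frac3{14}]$ & $4$ & $1$ & $2$ & see the text\\
wide & $(\max\{\frac L3,\frac4{11}\},\frac37]$ & $2$ & $1$ & $1$ & see the text\\
simple & $(\frac1i,\frac Li]$ for $i=2,3,4$ & $i$ & $L$ & -- & --\\
simple & $(\frac37,\frac12]$ & $2$ & $1$ & -- & --\\ \hline
\end{tabular}
\caption{The parameters of BH. There is one exception: if $L<12/11$, the light items in $(\frac16,\frac L6]$ have $j=6$ and $c=L$ (and $k=1$).}\label{tab:classes}
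\end{table}

For items that are not wide, a {\it class} consists of all items of one row with the same $j$ and $c$. The number of these classes is bounded by an absolute constant.

Wide items are classified more and more finely as the input grows. Number them $1,2,\ldots$ in order of arrival. Those with numbers in $[4^i,4^{i+1})$ form generation $i\ge0$. For generation $i$, each of the two wide intervals is cut into $2^i$ subintervals of equal length. A class consists of the items of one generation in one subinterval. For a wide item $x$ of generation $i$, let $\eps(x)=2^{-i}/10$.

A {\it container} holds items of one class. It is assigned to a bin when it is created, and it is {\it open} until it has received all its items. There are two types.
\begin{itemize}
\item A {\it full} container receives $j$ items and uses a bin of size $c$. A full container of tiny items is closed as soon as its contents exceed $10/11$.
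\item A {\it negative} container receives $k$ items. A negative container of tiny items is closed as soon as its contents exceed $2/11$. Simple classes have no negative containers.
\end{itemize}
The {\it volume} of a negative container is an upper bound on its contents, and it is given in the table. For a wide class it is $k$ times the right endpoint of the subinterval. Hence it is at most $3/7$, and it is at most $kx+\eps(x)$ for every item $x$ of the class. Only wide classes have negative containers of volume above $4/11$. Some negative containers of tiny and light items will be {\it marked}.

A full container of medium items is called a {\it pair}, and its volume is $8/11$. Pairs and critical items play the role of the positive containers of \cite{AH}: each of them may share a bin with one negative container. All other full containers have bins of their own.

\section{Algorithm BH}

Every bin that holds a negative container, a pair or a critical item has size $1$. A bin that holds only a negative container is a {\it negative bin}, and it is marked if its container is marked. A pair that is alone in its bin is a {\it lone pair}. A bin that holds only a critical item is either {\it waiting} or {\it reserved}, and its gap is the gap of the item. These terms always refer to the current contents of the bin. Ties in the rules below are broken arbitrarily.

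\medskip
\noindent{\bf The standard placement of a negative container.} An unmarked container is put into a waiting bin whose gap is at least its volume, if there is one. A marked container is put into a waiting bin if there are at least two waiting bins, and then one of the other waiting bins becomes reserved. In all other cases the container is put into a new bin.

\medskip
\noindent{\bf A huge item.} If the item is not critical, it is packed alone into a new bin of the smallest feasible size. For a critical item, apply the first of the following rules that can be applied.
\begin{enumerate}
\item Put it into an unmarked negative bin whose container has a volume of at most the gap of the item.
\item If there are both a marked negative bin and a waiting bin, put the item into the former and make the latter reserved.
\item Put it into a new bin, which is waiting.
\end{enumerate}

Any other item goes into the open container of its class, if there is one. Otherwise a container is created for it as follows. Thus, every class has at most one open container.

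\medskip
\noindent{\bf A simple item.} Create a full container in a new bin.

\medskip
\noindent{\bf A wide item.} Each class repeats a cycle of four containers. The first three are full containers in new bins. The fourth is an unmarked negative container, with the standard placement.

\medskip
\noindent{\bf A tiny, light, small or medium item.} The state of the packing determines a {\it regime} according to Table \ref{tab:regimes}. In every regime there are two options, and each has a {\it charge}. The {\it first option} is a negative container with the standard placement. Its charge is $1$, even if no bin is opened. This container is marked exactly when the class is tiny or light and the regime is $S_0$. The {\it second option} is given in the table.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|p{4.1cm}|p{4.6cm}|c|}
\hline
Kind & Regime & Used when & Second option & Charge\\ \hline
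tiny, light & $S_0$ & there is no lone pair & full container in a new bin & $c$\\
tiny, light & $S_1$ & there is a lone pair & negative container, added to the bin of a lone pair & $0$\\ \hline
small & $S_0$ & always & full container in a new bin & $1$\\ \hline
medium & $M_1$ & there is a marked negative bin & pair, added to a marked negative bin & $0$\\
medium & $M_2$ & $M_1$ does not apply, and there is a reserved bin & negative container, added to a reserved bin & $0$\\
medium & $M_0$ & otherwise & pair in a new bin & $1$\\ \hline
\end{tabular}
\caption{The regimes and their second options.}\label{tab:regimes}
\end{table}

An item belongs to the regime in which its container was created. Each class keeps a separate account for each of its regimes. The {\it balance} of the account is $R$ times the total size of the items already packed in this class and regime, minus the total charge of their containers. BH takes the first option if the balance of the current regime is nonnegative, and the second option otherwise.

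\medskip
The packing is feasible. Indeed, a container of volume $3/11$ fits with every pair, and a container of volume at most $4/11$ fits with every critical item. For the remaining containers, the rules compare the volume with the gap.

\section{Analysis}

We fix an input $I$ and write $BH$ and $OPT$ for the two costs. The notation $X\lesssim X'$ means $X\le X'+O(1+\sqrt{OPT})$ with an absolute constant, and $X\approx X'$ means that this holds in both directions. The number $N$ of wide items is at most $5\,OPT$. Generation $i$ has $2^{i+1}$ classes and at most $3\cdot4^i$ items, and it is nonempty only if $2^i\le\sqrt N$. Therefore
\begin{equation}\label{eq:err}
\mbox{the number of classes}\ \lesssim\ 0,\qquad \sum_{x\ \mathrm{wide}}\eps(x)\ \lesssim\ 0 .
\end{equation}
In particular, open containers and unfinished cycles can be ignored in relations written with $\lesssim$ or $\approx$.

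\subsection{Properties of the matching of containers}

\begin{lemma}\label{lem:inv}
The following hold at all times.
\begin{enumerate}
\item[(a)] The container of every unmarked negative bin has a volume larger than the gap of every waiting bin.
\item[(b)] If there is a marked negative bin, then there is at most one waiting bin.
\item[(c)] If there is a lone pair, then there is no marked negative bin and no reserved bin.
\end{enumerate}
\end{lemma}
\begin{proof}
Negative bins, waiting bins and lone pairs arise only when a new bin is opened. In (a), the later of the two bins would not have been opened if the container and the item fitted together.

For (b), a marked negative bin is opened only if at most one bin is waiting. While a marked negative bin exists, a waiting bin is opened only if there is no other waiting bin.

For (c), a lone pair is created only in regime $M_0$, when there is no marked negative bin and no reserved bin. As long as a lone pair exists, no marked container is created. A bin becomes reserved only when a marked container is created or a marked negative bin exists, so this does not happen either.
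\end{proof}

\subsection{The scenarios}

We call the output {\it saturated} if it has no lone pair, and {\it unsaturated} otherwise. If the output has at least two waiting bins, let the {\it threshold} $\theta$ be the largest gap of a waiting bin, so that $\frac4{11}<\theta<1-\frac L2$. We distinguish three scenarios, and in each of them the output may be saturated or not.
\begin{description}
\item[Scenario I.] There is at most one waiting bin.
\item[Scenario II.] There are at least two waiting bins, and $\theta\ge3/7$.
\item[Scenario III.] There are at least two waiting bins, and $\theta<3/7$.
\end{description}
In Scenario III, a wide item is {\it exposed} if the negative containers of its class have a volume larger than $\theta$. In the other scenarios no item is exposed.

\subsection{Defining the weight function}

We first define two auxiliary weights $u$ and $v$ for the items that are not critical. The weight $v$ pays all charges. The weight $u$ pays only for the bins that are not negative and hold no critical item. Let
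\[
v(x)=\frac4{7k}\ \mbox{ if $x$ is wide},\qquad v(x)=Rx\ \mbox{ otherwise}.
\]
For light and small items let $A(x)=\frac{c\,(1-kRx)}{j-kc}$, and for light items let $G(x)=\frac2{11}\left(\frac1k-Rx\right)$. For tiny items let $A(x)=\frac{55}{56}x$ and $G(x)=\frac57x$. The weight $u$ is defined as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Kind & Saturated output & Unsaturated output\\ \hline
tiny, light & $\max\{A(x),G(x)\}$ & $\max\{0,\,2A(x)-Rx\}$\\
medium & $\frac9{11}(1-Rx)$ & $1-Rx$\\
small & $A(x)$ & $A(x)$\\
wide & $3/(7k)$ & $3/(7k)$\\
simple & $c/j$ & $c/j$\\
huge, not critical & $Rx$ & $Rx$\\ \hline
\end{tabular}
\end{center}
Let $\bar u(x)=u(x)+\frac1{7k}=v(x)$ if $x$ is exposed, and $\bar u(x)=u(x)$ otherwise. The weight function $\omega$ of each scenario is the following.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Scenario & Item $x$ that is not critical & Critical item\\ \hline
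I & $v(x)$ & $1/2$\\
II & $u(x)$ & $1$\\
III & $\frac23\bar u(x)+\frac13v(x)$ & $1$ if its gap is at most $\theta$, and $5/6$ otherwise\\ \hline
\end{tabular}
\end{center}
The weight of a set is the sum of the weights of its items. The next lemma collects the estimates that we need for single items.

\begin{lemma}\label{lem:est}
Let $x$ be an item that is not critical, and let $\lambda=\max\{\frac{17}{14},L\}$.
\begin{enumerate}
\item[(a)] If $x\le\frac3{22}$, then $u(x)\le x$. If $\frac3{22}<x\le\frac14$, then $u(x)\le x+\frac1{56}$ and $u(x)\le2Rx-\frac27$. If $x$ is small, then $u(x)\le\frac{17}{56}$.
\item[(b)] If $x$ is not huge, then $u(x)\le\lambda x$, unless $x$ is medium and the output is unsaturated.
\item[(c)] $u(x)\le\bar u(x)\le v(x)\le Rx$.
\item[(d)] Suppose that $L<\frac{12}{11}$ and $x\le\frac L6$. Then $u(x)\le x+\frac3{245}$. If in addition the output is unsaturated, then $u(x)\le\frac3{35}$ for $x\in(\frac17,\frac16]$, and $u(x)\le\frac37x$ for all other $x$. For tiny $x$ we then have $u(x)=\frac{11}{28}x$.
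\end{enumerate}
\end{lemma}
\begin{proof}
For tiny items, $A(x),G(x)\le x$. For light items with $k=2$, we have $G(x)<\frac1{11}<x$. Since $(j+1)x>1$ and $2R>3$, we also have $1-2Rx<(j-2)x$, that is, $A(x)<x$.

For light items with $k=1$ we have $x>\frac3{22}$, so $G(x)<\frac2{11}\cdot\frac{11}{14}=\frac17<x+\frac1{154}$. For light and small items with $k=1$, the function $A$ is decreasing on each class. Evaluating it at the left endpoints gives the following upper bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Sizes & $(\frac3{22},\frac17]$ & $(\frac17,\frac16]$ & $(\frac16,\frac L6]$, $L<\frac{12}{11}$ & rest of $(\frac16,\frac15]$ & $(\frac3{14},\frac14]$ & $(\frac L4,\frac13]$\\ \hline
$A(x)$ & $\frac{11}{84}$ & $\frac{38}{245}$ & $\frac{31}{189}$ & $\frac{31}{168}$ & $\frac{65}{294}$ & $\frac{17}{56}$\\
$A(x)-x$ & $0$ & $\frac3{245}$ & $0$ & $\frac1{56}$ & $\frac1{147}$ & $\frac3{56}$\\ \hline
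\end{tabular}
\end{center}
In the third column we used $\frac L{6-L}<\frac29$. In all cases $0\le A(x)\le Rx$. Hence tiny and light items satisfy $u(x)\le\max\{A(x),G(x)\}$ for both kinds of output. A wide item in $(\frac15,\frac3{14}]$ has $u(x)=\frac3{14}<x+\frac1{70}$.

This proves (a), except for the bound $2Rx-\frac27$. For $\frac3{22}<x\le\frac17$, that bound follows from $u(x)\le\frac17=2R\cdot\frac3{22}-\frac27$. For $x>\frac17$, it follows from $x+\frac1{56}\le2Rx-\frac27$.

For (b), part (a) gives $u(x)\le\frac{17}{14}x$ for small items and for $x\le\frac14$. Simple items have $u(x)\le\max\{L,\frac76\}x$. Wide items with $k=1$ have $u(x)\le\frac{33}{28}x$. Medium items in a saturated output have $u(x)\le\frac{30}{77}\le\frac{90}{77}x$.

For (c), a wide item has $kx>\frac4{11}$, and so $v(x)\le Rx$. A medium item has $1-Rx<\frac{10}{21}<Rx$. The other cases follow from (b) and the definitions.

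The first claim of (d) follows from the bounds on $A$ and $G$ above. These bounds also show that $A(x)\le x$ unless $x\in(\frac17,\frac16]$, and then $2A(x)-Rx\le\frac37x$. For $x\in(\frac17,\frac16]$ we have $2A(x)-Rx\le\frac{76}{245}-\frac{11}{49}=\frac3{35}$. For tiny $x$ we have $2A(x)-Rx=\frac{11}{28}x$.
\end{proof}

\section{Properties of the algorithm and its weights}

We first count the containers. We then show that the total weight pays for the output of BH, and finally we bound the weight of a bin of an optimal solution.

\subsection{The number of containers of each type}

\begin{lemma}\label{lem:bal}
For every account, the total charge is $RX+O(1)$, where $X$ is the total size of the items of its class and regime.
\end{lemma}
\begin{proof}
We show that the balance is in $[-1,2]$ whenever the class has no open container. Initially it is $0$. A container of the first option has contents of at most $4/11$ and charge $1$, so it changes the balance by an amount in $[-1,0]$. A closed container of the second option has contents of at least $2/3$ of its charge and at most $L$. Since $\frac23R>1$ and $RL<2$, it changes the balance by an amount in $[0,2]$. The first option is used only at a nonnegative balance and the second only at a negative one, so the claim follows by induction. One open container changes the balance by $O(1)$.
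\end{proof}

We use the following notation for the output. Let $F$ be the total size of the bins of full containers of tiny and light items, and let $T$ be the number of marked containers. Let $H$ be the number of containers that were added to lone pairs. Let $p_0$, $p_1$ and $r$ be the numbers of times that the second option was taken in the regimes $M_0$, $M_1$ and $M_2$, respectively. Thus there are $p_0+p_1$ pairs. Let $J_0$ and $J_1$ be the sets of tiny and light items of the regimes $S_0$ and $S_1$.

\begin{lemma}\label{lem:count}
The bins of full containers of small items have a total size $\lesssim\sum_{x\ \mathrm{small}}A(x)$. Moreover,
\begin{align}
F&\ \lesssim\ \sum_{x\in J_0}A(x), & F+T&\ \approx\ \sum_{x\in J_0}Rx,\label{eq:F}\\
\tfrac2{11}H&\ \lesssim\ \sum_{x\in J_1}G(x), & p_0+2p_1+r&\ \approx\ \sum_{x\ \mathrm{medium}}(1-Rx).\label{eq:H}
\end{align}
\end{lemma}
\begin{proof}
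Consider one account. Suppose that it has $m$ items of total size $X$, with $n$ containers of the first option and $p$ containers of the second. In each case, one relation below is Lemma \ref{lem:bal}, and the other one counts the contents of the containers.

In regime $S_0$ we have $cp+n\approx RX$. Summing over the tiny and light classes gives the second relation of (\ref{eq:F}). For a light or small class, $jp+kn\approx m$. Eliminating $n$ gives $cp\approx c(m-kRX)/(j-kc)$, which is the sum of $A(x)$ over the items of the account. For the tiny class, $\frac{10}{11}p+\frac2{11}n\lesssim X$. Hence $\frac8{11}p\lesssim(1-\frac2{11}R)X$, that is, $p\lesssim\frac{55}{56}X$.

In regime $S_1$ we have $n\approx RX$. For a light class, $k(p+n)\approx m$, so $p\approx m/k-RX$. For the tiny class, $\frac2{11}(p+n)\lesssim X$, so $\frac2{11}p\lesssim\frac57X$. This gives the bound on $H$.

In regime $M_0$ we have $n+p\approx RX$ and $n+2p\approx m$, so $p_0\approx m-RX$. In regime $M_1$ we have $n\approx RX$ and $n+2p\approx m$, so $2p_1\approx m-RX$. In regime $M_2$ we have $n\approx RX$ and $n+p\approx m$, so $r\approx m-RX$. Adding these three relations completes the proof.
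\end{proof}

\subsection{The total weight and the cost of the algorithm}

Let $J$ be the set of items that are not critical. Let $Y$ be the number of critical items, and let $Y_0$ be the number of waiting bins in the output.

\begin{lemma}\label{lem:v}
$BH\ \lesssim\ v(J)+Y_0+\frac12(Y-Y_0)$.
\end{lemma}
\begin{proof}
We extend the charges to all items of $J$. Every container of a wide class is charged $1$. A container of a simple class, and a huge item that is not critical, is charged the size of its bin. A cycle of a wide class has $7k$ items and a total charge of $4$. Together with Lemmas \ref{lem:est}(c) and \ref{lem:bal}, this shows that the total charge is $\lesssim v(J)$.

A bin opened by an item of $J$ is paid for by the charge of that item or of its container. A bin opened by a critical item is initially waiting, and there are three possibilities for it. It may stay waiting to the end, which happens to $Y_0$ bins. It may receive a container by the standard placement. That container has a charge of $1$ and opened no bin, so it pays for this one. Finally, the bin may become reserved. At that moment a second critical item is combined with a marked container. Neither of the two critical items is in a waiting bin afterwards, and neither takes part in another event of this kind. Hence at most $\frac12(Y-Y_0)$ bins ever become reserved.
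\end{proof}

\begin{lemma}\label{lem:u}
The bins of the output that are not negative and hold no critical item have a total size $\lesssim u(J)$.
\end{lemma}
\begin{proof}
Each such bin holds a full container or a huge item that is not critical. For huge items and for simple and wide classes, the weight $u$ pays for these bins by its definition. For small items it does so by Lemma \ref{lem:count}. It remains to show that the tiny, light and medium items pay for $F+p_0+p_1$.

Suppose that the output is saturated. Every pair that opened a bin has then received exactly one container, so $p_0=H$. Therefore
\[
F+p_0+p_1\ \le\ F+\tfrac2{11}H+\tfrac9{11}(p_0+2p_1+r),
\]
and the claim follows from (\ref{eq:F}) and (\ref{eq:H}).

Suppose that the output is unsaturated. By Lemma \ref{lem:inv}(c), it has no marked negative bin and no reserved bin. So every marked container was combined either with a pair, which happened $p_1$ times, or with a critical item. Each combination with a critical item made exactly one bin reserved, and all these bins were later used in regime $M_2$. Hence $T=p_1+r$, and
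\[
F+p_0+p_1\ =\ 2F-(F+T)+(p_0+2p_1+r)\ \lesssim\ \sum_{x\in J_0}\bigl(2A(x)-Rx\bigr)+\sum_{x\ \mathrm{medium}}(1-Rx).
\]
The claim follows, since the items of $J_1$ have nonnegative weights.
\end{proof}

\begin{theorem}\label{thm:valid}
In every scenario, $BH\lesssim\omega(I)$.
\end{theorem}
\begin{proof}
In Scenario I we have $Y_0\le1$, and the claim is Lemma \ref{lem:v}.

In the other scenarios, Lemma \ref{lem:inv}(a),(b) shows that the container of every negative bin has a volume larger than $\theta>4/11$. It therefore belongs to a class of exposed items, and in Scenario II there is no such container. A wide class creates one negative container for every $7k$ items. Exactly $Y$ bins hold a critical item, and they have size $1$. Thus Lemma \ref{lem:u} gives
\begin{equation}\label{eq:A}
BH\ \lesssim\ \bar u(J)+Y .
\end{equation}
This is the claim in Scenario II. In Scenario III, add $\frac23$ times (\ref{eq:A}) to $\frac13$ times the bound of Lemma \ref{lem:v}. A critical item contributes $1$ if its bin is waiting, and $\frac23+\frac16=\frac56$ otherwise. In the first case its gap is at most $\theta$. So the contribution never exceeds the weight of the item.
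\end{proof}

\subsection{The weights of bins of an optimal solution}

By Lemma \ref{lem:est}(c), every item $x$ that is not critical has $\omega(x)\le Rx$. In Scenario I this holds for critical items too. It remains to consider, in Scenarios II and III, a bin of an optimal solution that contains a critical item $y$. Let $s$ be the size of the bin, let $S$ be the set of its other items, and let $t$ be their total size. Then
\begin{equation}\label{eq:t}
1\le s\le L,\qquad t\ <\ s-\frac L2\ \le\ \frac s2\ \le\ \frac L2 .
\end{equation}
In particular, $S$ has no huge item, and it has at most one item larger than $L/4$.

\begin{lemma}\label{lem:key}
$1+u(S)\le Rs$.
\end{lemma}
\begin{proof}
By (\ref{eq:t}) and $L<R$,
\[
Rs=(R-L)s+Ls\ \ge\ R-L+L\Bigl(t+\frac L2\Bigr)=Lt+\frac{15}{14}+\frac{(L-1)^2}2 .
\]
We also have $Rs>2Rt$. Hence each of the following two inequalities implies the lemma:
\begin{align}
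u(S)&\le Lt+\tfrac1{14},\label{eq:C1}\\
u(S)&\le 2Rt-1.\label{eq:C2}
\end{align}
Let $K$ be the set of items of $S$ in $(\frac3{22},\frac14]$, and let $z$ be the item of $S$ larger than $L/4$, if there is one. Every other item $x$ of $S$ either is at most $\frac3{22}$ or lies in $(\frac14,\frac L4]$, so $u(x)\le Lx$. By Lemma \ref{lem:est}(a), every item of $K$ has $u(x)\le x+\frac1{56}$ and $u(x)\le2Rx-\frac27$.

\smallskip
{\it Case 1: $z$ does not exist, or it lies in $(\frac13,\frac L3]\cup(\frac12,\frac L2]$.} If $z$ exists, then $u(z)\le Lz$. Since $t<\frac7{11}<5\cdot\frac3{22}$, we have $|K|\le4$, and (\ref{eq:C1}) holds.

\smallskip
{\it Case 2: $z$ is small.} Then $u(z)\le z+\frac3{56}$ and $u(z)\le2Rz-\frac{27}{56}$. If $|K|\le1$, then (\ref{eq:C1}) holds. If $|K|\ge2$, then (\ref{eq:C2}) holds, because $\frac{27}{56}+\frac47>1$.

\smallskip
{\it Case 3: $z$ is wide, or it lies in $(\frac37,\frac12]$.} Either $z>\frac4{11}$ and $u(z)=\frac37$, or $z>\frac37$ and $u(z)=\frac12$. In both cases $u(z)\le z+\frac1{14}$ and $u(z)\le2Rz-\frac57$. If $K$ is empty, then (\ref{eq:C1}) holds, and otherwise (\ref{eq:C2}) holds.

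\smallskip
{\it Case 4: $z$ is medium.} Then $L<\frac{12}{11}$ and $z>\frac L3$. By (\ref{eq:t}),
\begin{equation}\label{eq:med}
t-z<\frac L6<\frac2{11}\qquad\mbox{and}\qquad t-z<\frac16+(s-1).
\end{equation}
So $|K|\le1$, and Lemma \ref{lem:est}(d) applies to all items of $S\setminus\{z\}$.

If the output is saturated, then $u(z)\le\frac{30}{77}\le z+\frac{13}{231}$. As $\frac{13}{231}+\frac3{245}<\frac1{14}$, inequality (\ref{eq:C1}) holds.

If the output is unsaturated, then $u(z)\le\frac{10}{21}$. We show directly that $u(S)\le\frac47+R(s-1)=Rs-1$. If $S$ has no item in $(\frac17,\frac16]$, then
\[
u(S)\ \le\ \frac{10}{21}+\frac37\Bigl(\frac16+s-1\Bigr)\ =\ \frac{23}{42}+\frac37(s-1),
\]
which suffices. Suppose that $S$ has such an item. By (\ref{eq:med}), the remaining items have a total size below $\frac2{11}-\frac17$, so they are tiny. Their total size is also below $\frac1{42}+(s-1)$. Therefore
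\[
u(S)\ \le\ \frac{10}{21}+\frac3{35}+\frac{11}{28}\Bigl(\frac1{42}+s-1\Bigr)\ =\ \frac{3359}{5880}+\frac{11}{28}(s-1).
\]
This suffices, since $\frac47=\frac{3360}{5880}$.
\end{proof}

Lemma \ref{lem:key} settles Scenario II. The next two lemmas deal with the two sides of the threshold in Scenario III.

\begin{lemma}\label{lem:above}
In Scenario III, if the gap of $y$ is larger than $\theta$, then $\omega(y)+\omega(S)\le Rs$.
\end{lemma}
\begin{proof}
We first show that $1+\bar u(S)\le Rs+\frac17$. Let $e$ be the sum of $1/k$ over the exposed items of $S$. Then $\bar u(S)=u(S)+e/7$, and $e$ is a multiple of $\frac12$. If $e\le1$, the inequality follows from Lemma \ref{lem:key}. Suppose that $e\ge\frac32$. Every item has $\bar u(x)\le Rx$, and so an exposed item has $\bar u(x)=\frac4{7k}\le2Rx-\frac4{7k}$. Thus $\bar u(S)\le2Rt-\frac47e\le Rs-\frac67$, as claimed.

Next, $\frac12+v(S)\le\frac12+\frac12Rs\le Rs-\frac27$, by (\ref{eq:t}). Consequently
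\[
\omega(y)+\omega(S)=\frac23\bigl(1+\bar u(S)\bigr)+\frac13\Bigl(\frac12+v(S)\Bigr)\ \le\ Rs+\frac2{21}-\frac2{21}.
\]
\end{proof}

\begin{lemma}\label{lem:below}
In Scenario III, if the gap of $y$ is at most $\theta$, then $\omega(y)+\omega(S)\le Rs+R\eps$. Here $\eps$ is the largest value of $\eps(x)$ over the exposed items of $S$, and $\eps=0$ if there are none.
\end{lemma}
\begin{proof}
We have $t\le s-y\le\theta+(s-1)$ and $\omega(y)=1$. We must show that
\begin{equation}\label{eq:goal}
\omega(S)\ \le\ \frac47+R(s-1)+R\eps .
\end{equation}

Assume first that the output is saturated or that $S$ has no medium item. By Lemma \ref{lem:est}(b),(c), every item of $S$ that is not exposed has $\omega(x)\le\rho x$, where $\rho=(2\lambda+R)/3$. We claim that $\rho\theta\le\frac47$. If $L\le\frac{17}{14}$, then $\rho=\frac43$ and $\theta<\frac37$. Otherwise $\rho<\frac75$ and $\theta<1-\frac L2<\frac25$, so $\rho\theta<\frac{14}{25}<\frac47$.

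An exposed item of $S$ has $\omega(x)=\frac4{7k}$ and $kx>\theta-\eps$, where $\theta-\eps>0$. It follows that all items of $S$ satisfy $\omega(x)\le\sigma x$, for
\[
\sigma=\min\Bigl\{R,\ \frac4{7(\theta-\eps)}\Bigr\}.
\]
Hence $\omega(S)\le\sigma(\theta-\eps)+\sigma(s-1+\eps)$, which implies (\ref{eq:goal}).

Now assume that the output is unsaturated and that $S$ has a medium item $z$. By (\ref{eq:med}), no item of $S$ is wide, and Lemma \ref{lem:est}(d) applies to $S\setminus\{z\}$. We have
\[
\omega(z)=\frac23-\frac{Rz}3\ \le\ \frac{31}{63}\ \le\ Rz-\frac2{63}.
\]
If $S$ has no item in $(\frac17,\frac16]$, every item $x\ne z$ has $\omega(x)\le(\frac23\cdot\frac37+\frac13R)x=\frac{17}{21}x$. Since $t-z\le\frac37-\frac13+(s-1)$, we get
\[
\omega(S)\ \le\ \frac{31}{63}+\frac{17}{21}\Bigl(\frac2{21}+s-1\Bigr)=\frac{251}{441}+\frac{17}{21}(s-1).
\]
This implies (\ref{eq:goal}), since $\frac47=\frac{252}{441}$. If $S$ has an item $x\in(\frac17,\frac16]$, then
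\[
\omega(x)=Rx-\frac23\bigl(Rx-u(x)\bigr)\ \le\ Rx-\frac23\Bigl(\frac{11}{49}-\frac3{35}\Bigr)=Rx-\frac{68}{735}.
\]
As $\frac2{63}+\frac{68}{735}>\frac5{49}$, we obtain
\[
\omega(S)\ \le\ Rt-\frac5{49}\ \le\ \frac{33}{49}+R(s-1)-\frac5{49}\ =\ \frac47+R(s-1).
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every set $\cB$ of bin sizes and every input $I$,
\[
BH(I)\ \le\ \frac{11}7\,OPT(I)+O\bigl(1+\sqrt{OPT(I)}\bigr),
\]
where the hidden constant is absolute. The competitive ratio of BH is exactly $11/7$.
\end{theorem}
\begin{proof}
We sum the weights over the bins of an optimal solution. By the remark at the start of this subsection and Lemmas \ref{lem:key}, \ref{lem:above} and \ref{lem:below}, in every scenario
\[
\omega(I)\ \le\ R\cdot OPT+R\sum_{x\ \mathrm{wide}}\eps(x).
\]
Theorem \ref{thm:valid} and (\ref{eq:err}) give $BH\lesssim R\cdot OPT$. Undoing the scaling of Section \ref{sec:not} multiplies both costs by $\beta\in(\frac{11}{14},1]$, so the bound holds in the original units too.

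For the lower bound, consider $12n$ items of scaled size $\frac1{12}$. Then $OPT=n$. All containers are created in regime $S_0$, and each of them opens a bin of size $1$. By Lemma \ref{lem:bal}, the cost of BH is $Rn+O(1)$.
\end{proof}

\begin{remark}
Generations serve only to make the values $\eps(x)$ small on average. For a fixed $\delta\in(0,\frac1{10}]$, one may instead cut each wide interval once into $\lceil1/\delta\rceil$ equal parts and set $\eps(x)=\delta$. The same proof then gives a cost of at most $(\frac{11}7+O(\delta))\,OPT(I)+O(1/\delta)$, with an additive term that depends neither on $I$ nor on $\cB$.
\end{remark}

\end{document}
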